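\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,times}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\lf}{\operatorname{lt}}
\newcommand{\rt}{\operatorname{rt}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\ext}[3]{#1\langle #2,#3\rangle}

\begin{document}

\title{All Smallest String Attractors of Sturmian Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A string attractor of a word is a set of positions that meets some occurrence of every factor. Finding a smallest one is NP-hard, and the complete set of optimal solutions is known for only a few families of words. Banbara et al.\ recently determined it for the Fibonacci words, and asked for the same description for the other standard Sturmian words and for arbitrary prefixes. We answer both questions by describing all smallest attractors of \emph{every finite Sturmian word}. We first show that such a word splits into alternating copies of two blocks, with a fragment at each end, and that each block carries a set of marked positions defined by Euclid's algorithm. We then prove that the smallest attractors are exactly the pairs of marked positions, in blocks of different kinds, that satisfy at most three explicit inequalities. To conclude, we derive formulas for the number of smallest attractors. They take $\bigO(\log n)$ arithmetic operations to evaluate, and for standard words they reduce to a sum of two products of partial quotients.
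\end{abstract}

\section{Introduction}

Many compressors for repetitive data work by storing one copy of a factor and pointing to it from its other occurrences. Kempa and Prezza~\cite{KP18} isolated a property shared by these methods: each of them yields a small set of positions that meets an occurrence of every factor of the text. They called such a set a \emph{string attractor}, and proved that finding a smallest one is NP-hard. Exact information about attractors is therefore usually obtained one family of words at a time.

Sturmian words, the aperiodic words with the fewest factors, were the first such family. Mantaci et al.~\cite{MRRRS21} exhibited attractors of size two for the standard Sturmian words. Restivo, Romana and Sciortino~\cite{RRS22} studied attractors of prefixes of infinite words. Dvo\v{r}\'akov\'a~\cite{Dvo24} proved that every factor of an episturmian word has an attractor with one position for each of its letters. In particular, the minimum size is two for every finite Sturmian word that contains both letters. The minimum size is also known for the Thue--Morse words~\cite{KMNIBT20}, and Schaeffer and Shallit~\cite{SS20} developed decision procedures for automatic sequences.

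The minimum size says little about the solutions themselves: two words with the same minimum may have very different numbers of smallest attractors. Banbara, Bannai, Guo, K\"oppl, Mieno and Okamoto~\cite{BBGKMO26} determined \emph{all} smallest attractors of the Fibonacci, period-doubling and Thue--Morse words; for the last family see also~\cite{FMP26}. Among their open problems~\cite[Sec.~6]{BBGKMO26} they ask for all smallest attractors of the other standard Sturmian words, and of arbitrary prefixes of the infinite words they consider. The first question replaces one recurrence by an arbitrary continued fraction. The second allows the word to stop in the middle of a building block at every level of the recurrence.

\paragraph{Our Contributions}

We solve the first problem, and the second for the Fibonacci word and all other characteristic Sturmian words. Both are special cases of a description that holds for every finite Sturmian word $T$, that is, for an arbitrary factor of an arbitrary Sturmian word.

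We write $T=XB_1\cdots B_mY$ with $m\ge2$. The \emph{blocks} $B_i$ alternate between two words of coprime lengths, and $X,Y$ are fragments of the neighbouring blocks. Euclid's algorithm on the two lengths defines a set of \emph{marked} positions in each block. Every smallest attractor consists of two marked positions in blocks of different kinds. Such a pair can fail only because of the two ends of $T$. A priori the ends impose a condition at every step of Euclid's algorithm. We show that these conditions collapse to the few inequalities of Theorem~\ref{thm:long} (for $m\ge3$) and Theorem~\ref{thm:short} (for $m=2$).

We proceed by counting the solutions (Theorem~\ref{thm:count}) and by locating the marked positions of a prefix through its Ostrowski digits (Corollary~\ref{cor:prefix}). Table~\ref{tab:standard} gives the resulting count for standard words.

\begin{table}[ht]
\centering
\caption{Number of smallest attractors of the standard word $s_N$ with directive sequence $d_1,\dots,d_N$, for $N\ge6$. Here $\varepsilon=2$ if $N$ is even and $\varepsilon=1$ if $N$ is odd. Products start at $k=1$, and $\equiv$ is congruence modulo $2$.}
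\label{tab:standard}
\begin{tabular}{ll}
\toprule
Case & Number of smallest attractors\\
\midrule
$d_N\ge2$ & $\displaystyle (d_N-1)\Big(d_Nd_{N-1}\prod_{k\le N-2}(d_k+1)+\varepsilon\prod_{k\le N-2,\ k\equiv N}(d_k+1)\Big)$\\[3ex]
$d_N=1$ & $\displaystyle d_{N-1}\Big(d_{N-2}\prod_{k\le N-3}(d_k+1)+\varepsilon\prod_{k\le N-4,\ k\equiv N}(d_k+1)\Big)$\\[3ex]
all $d_k=1$ (Fibonacci; see~\cite{BBGKMO26}) & $2^{N-3}+2^{\lfloor N/2\rfloor-1}$\\
\bottomrule
\end{tabular}
\end{table}

The Fibonacci case, including the recursive shape of its solution set, is due to~\cite{BBGKMO26}. Our tools are the singular words of Wen and Wen~\cite{WW94}, extended to all slopes in~\cite{Mel99,CW03}, and the lattice argument behind the three-distance theorem~\cite{AB98}. Section~\ref{sec:singular} proves the form of these tools that we need.

\section{Preliminaries}\label{sec:prelim}

Words are over $\{\ta,\tb\}$. We write $T[i..j]$ for the factor of $T$ from position $i$ to position $j$, and $[i,j]$ for an interval of integers. An occurrence is identified with its interval of positions, and a word occurs \emph{at} the first position of that interval.

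\begin{definition}[\cite{KP18}]
A set $\Gamma$ of positions of $T$ \emph{captures} a factor $U$ if some occurrence of $U$ in $T$ contains a position of $\Gamma$. It is an \emph{attractor} of $T$ if it captures every nonempty factor.
\end{definition}

If $T$ is a power of one letter, its smallest attractors are the singletons. From now on $T=T[1..n]$ contains both letters, so each of its attractors has at least two positions.

An infinite word is \emph{Sturmian} if it has $\ell+1$ factors of each length $\ell$. A \emph{finite Sturmian word} is a factor of a Sturmian word. Given integers $d_1,d_2,\ldots\ge1$, the \emph{standard words} are
\[
s_{-1}=\tb,\qquad s_0=\ta,\qquad s_k=s_{k-1}^{d_k}s_{k-2},
\]
together with their images under the exchange of letters. We put $q_k=|s_k|$. The limit of the $s_k$ is a \emph{characteristic} Sturmian word. Two classical facts hold for $k\ge0$~\cite{BS02}. First, its prefix of length $q_k+q_{k+1}-2$ has periods $q_k$ and $q_{k+1}$. Second, $q_k|s_{k+1}|_{\tb}\equiv\pm1\pmod{q_{k+1}}$.

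For coprime integers $0<r<p$ and an integer $\omega$, the \emph{rotation word} $Z$ is the bi-infinite word defined by
\[
\varphi(t)=(\omega+tr)\bmod p,\qquad Z[t]=\tb\iff\varphi(t)\ge p-r .
\]
We read conditions such as $\varphi(t)\in[-\xi,-1]$ modulo $p$. The factors of length $p$ of rotation words are exactly the conjugates of the standard words containing both letters, and $r$ is their number of $\tb$'s~\cite{BS02}. De Luca and De Luca~\cite{dLDL06} proved that if a finite Sturmian word $T$ has smallest period $p$, then $T[1..p]$ is a conjugate of a standard word. Hence $T=Z[1..n]$ for a rotation word $Z$ with this value of $p$.

\section{Blocks and Marked Positions}\label{sec:singular}

In this section we fix a rotation word $Z$. We define its singular words and show that every factor of $Z$ either contains a block or is a forced extension of a singular word. All occurrences in this section are occurrences in $Z$.

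\subsection{Singular Words}

A \emph{stage} is a quadruple $(x,y,\xi,\eta)$. The first stage is $(1,1,r,p-r)$. The next stage is $(x+y,y,\xi-\eta,\eta)$ if $\xi>\eta$, and $(x,x+y,\xi,\eta-\xi)$ if $\eta>\xi$. The last stage has $\xi=\eta=1$. By induction, every stage satisfies $\xi+\eta\le p$ and
\[
xr\equiv\xi,\qquad yr\equiv-\eta\pmod p,\qquad x\eta+y\xi=p .
\]
Replacing $\varphi$ by $-1-\varphi$ and $r$ by $p-r$ exchanges the two letters, and exchanges $(x,\xi)$ with $(y,\eta)$. We use this symmetry freely.

\begin{lemma}\label{lem:lattice}
At every stage, no integer $k$ with $-y<k<x$ has $kr\bmod p\in[1,\xi+\eta-1]$.
\end{lemma}
\begin{proof}
The lattice $\{(k,h)\in\mathbb Z^2: h\equiv kr\pmod p\}$ has index $p$ in $\mathbb Z^2$. It contains $(x,\xi)$ and $(y,-\eta)$, whose determinant is $-p$, so these vectors form a basis. Let $(k,h)=A(x,\xi)+B(y,-\eta)$ with $h>0$. If $A\le0$, then $B\le-1$ and $k\le-y$. If $A\ge1$ and $B\ge0$, then $k\ge x$. If $A\ge1$ and $B\le-1$, then $h\ge\xi+\eta$.
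\end{proof}

As a function of $\varphi(t)$, the letter $Z[t+k]$ changes between the residues $c-1$ and $c$ only when $c\equiv-kr$ or $c\equiv-(k+1)r$. This gives the following rule.
\begin{itemize}
\item[$(*)$] If no $k\in[k_1,k_2+1]$ has $kr\bmod p\in[1,\xi-1]$, then $Z[t+k_1..t+k_2]$ is the same word for all $t$ with $\varphi(t)\in[-\xi,-1]$.
\end{itemize}

\begin{lemma}\label{lem:singular}
At every stage there are words $P$ and $Q$, of lengths $x$ and $y$, such that $P$ occurs at $t$ exactly when $\varphi(t)\in[-\xi,-1]$, and $Q$ occurs at $t$ exactly when $\varphi(t)\in[0,\eta-1]$. An occurrence of $P$ never overlaps an occurrence of $Q$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:lattice} and $xr\equiv\xi$, rule $(*)$ applies to $k_1=0$ and $k_2=x-1$. This defines $P$, and $Q$ is defined symmetrically.

We show by induction that they occur nowhere else. At the first stage $P=\tb$ and $Q=\ta$. Suppose that $\xi>\eta$, and let $P'$ be the word of length $x+y$ of the next stage. If $\varphi(t)\in[\eta-\xi,-1]$, then both $\varphi(t)$ and $\varphi(t+y)\equiv\varphi(t)-\eta$ lie in $[-\xi,-1]$. So $P$ is a prefix and a suffix of $P'$. Conversely, if $P'$ occurs at $t$, then $P$ occurs at $t$ and at $t+y$. Thus $\varphi(t)$ and $\varphi(t)-\eta$ lie in $[-\xi,-1]$. Since $\xi+\eta\le p$, this forces $\varphi(t)\in[\eta-\xi,-1]$. The case $\eta>\xi$ is symmetric.

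Finally, if $P$ occurs at $t$ and $Q$ at $t'$, then $(t'-t)r\bmod p\in[1,\xi+\eta-1]$. An overlap would mean $-y<t'-t<x$, contrary to Lemma~\ref{lem:lattice}.
\end{proof}

We call these words \emph{singular}. They form two \emph{families}, the $P$'s and the $Q$'s. From one stage to the next, one word $S$ is \emph{replaced} by its \emph{successor} $S'$ in the same family. The other word, the \emph{partner} of $S$, is kept. We denote the length of the partner by $h(S)$. Along a family, $h(S)$ does not decrease.

\begin{lemma}\label{lem:step}
Let $S$ have successor $S'$ and partner $R$, and let $h=h(S)$.
\begin{enumerate}
\item[(a)] $|S'|=|S|+h$, and $S$ is a prefix and a suffix of $S'$.
\item[(b)] Every occurrence of $R$ is immediately preceded and immediately followed by an occurrence of $S$.
\item[(c)] Distinct occurrences of $S$ start at least $h$ positions apart.
\item[(d)] All occurrences of $S$ have the same $h-1$ letters on their left, and the same $h-1$ letters on their right.
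\item[(e)] If an occurrence of $S$ is extended by $h$ letters on either side, the result contains $S'$ or $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S=P$ and $R=Q$, so that $\xi>\eta$ and $h=y$. Part (a) was shown above. If $\varphi(t)\in[0,\eta-1]$, then $\varphi(t+y)\equiv\varphi(t)-\eta$ and $\varphi(t-x)\equiv\varphi(t)-\xi$ lie in $[-\xi,-1]$. This proves (b).

Lemma~\ref{lem:lattice}, applied to the next stage, shows that no $k$ with $-y<k<x+y$ has $kr\bmod p\in[1,\xi-1]$. With $(*)$ this gives (d). If two occurrences of $P$ were at distance $k$ with $0<k<y$, then $kr$ or $-kr$ would have its residue in $[1,\xi-1]$. This gives (c).

For (e), let $\varphi(t)\in[-\xi,-1]$. If $\varphi(t)\in[\eta-\xi,-1]$, then $S'$ occurs at $t$; otherwise $Q$ occurs at $t+x$. If $\varphi(t)\in[-\eta,-1]$, then $Q$ occurs at $t-y$; otherwise $S'$ occurs at $t-y$.
\end{proof}

For $0\le\lambda,\mu<h(S)$, let $\ext S\lambda\mu$ be the word obtained by extending $S$ by $\lambda$ letters to the left and $\mu$ letters to the right. By (d) it is well defined, and every occurrence of $S$ in $Z$ extends to an occurrence of it.

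\subsection{The Block Decomposition}

At the last stage $x+y=p$. The word $P$ occurs exactly where $\varphi(t)\equiv-1$, and $Q$ exactly where $\varphi(t)=0$. Since $xr\equiv1$ and $yr\equiv-1$, we get $Z=\cdots PQPQ\cdots$, and $P$ and $Q$ have no other occurrences. We call these occurrences the \emph{blocks} of $Z$.

\begin{lemma}\label{lem:core}
A nonempty factor of $Z$ either contains a block or equals $\ext S\lambda\mu$ for a replaced singular word $S$.
\end{lemma}
\begin{proof}
Both letters are singular words. If the factor contains no block, take a singular word $S$ inside it that is replaced as late as possible. The successor and the partner of $S$ are replaced later or never. By Lemma~\ref{lem:step}(e), the factor extends fewer than $h(S)$ letters beyond $S$ on each side.
\end{proof}

\begin{lemma}\label{lem:blocks}
If a block of length $h$ starts at $t_0$, then $Z[t]\ne Z[t+h]$ exactly when $t\equiv t_0-1$ or $t\equiv t_0\pmod p$. Consequently, if $T=Z[1..n]$ has smallest period $p$, then $T$ contains blocks of both kinds.
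\end{lemma}
\begin{proof}
Let the block be $Q$. Then $\varphi(t+h)\equiv\varphi(t)-1$, so the two letters differ exactly when $\varphi(t)\equiv0$ or $\varphi(t)\equiv-r$. This is the first claim. If $T$ contains no block $Q$, then no interval $[t,t+h]\subseteq[1,n]$ starts at one of these two residues. So $T$ has the period $h<p$. The same argument applies to $P$.
\end{proof}

Thus every finite Sturmian word containing both letters can be written as
\begin{equation}\label{eq:blocks}
T=Z[1..n]=X\,B_1B_2\cdots B_m\,Y,\qquad m\ge2,
\end{equation}
where $B_1,\dots,B_m$ are the blocks inside $[1,n]$, the word $X$ is a proper suffix of the preceding block, and $Y$ is a proper prefix of the following block. For a position $u$ in a block, let $\lf(u)$ and $\rt(u)$ be the numbers of letters of that block to the left and to the right of $u$.

\begin{definition}
For a singular word we define a set of offsets by
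\[
M(\ta)=M(\tb)=\{0\},\qquad M(S')=M(S)\cup\big(M(S)+h(S)\big).
\]
A position $u$ in a block $B$ is \emph{marked} if $\lf(u)\in M(B)$.
\end{definition}

These sets depend only on the two block lengths, from which Euclid's algorithm recovers the lengths at all earlier stages. By induction, $0\in M(S)$ and $M(S)=|S|-1-M(S)$.

\begin{lemma}\label{lem:marked}
Let $u$ lie in an occurrence of a singular word $S$ at $t$. Then $u-t\in M(S)$ if and only if $u$ lies in an occurrence of every earlier word of the same family. In that case these occurrences can be chosen so that each is a prefix or a suffix of the next.
\end{lemma}
\begin{proof}
If $u-t\in M(S)$, unfolding the definition of $M$ gives the nested occurrences. For the converse we use induction. Suppose that $u$ lies in an occurrence of $S'$ at $t$, and in occurrences of all earlier words of the family. If $u$ were in neither the prefix $S$ nor the suffix $S$ of this occurrence, the occurrence of $S$ containing $u$ would start strictly between $t$ and $t+h(S)$. This contradicts Lemma~\ref{lem:step}(c). By induction, $u-t\in M(S)$ or $u-t-h(S)\in M(S)$.
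\end{proof}

\section{The Smallest Attractors}\label{sec:main}

In this section $T$ is any word of the form~\eqref{eq:blocks}, and we determine its attractors of size two. The properties of singular words that we use do not distinguish left from right. Each statement therefore has a \emph{mirror image}, obtained by replacing $u$ with $n+1-u$, reversing the order of the blocks, and exchanging $X$ with $Y$ and $\lf$ with $\rt$.

Call a pair $\alpha<\beta$ \emph{admissible} if both positions are marked and they lie in blocks $B_i$ and $B_j$ of $T$ with $j-i$ odd. We start with two auxiliary lemmas.

\begin{lemma}\label{lem:admissible}
Every attractor of $T$ of size two is admissible.
\end{lemma}
\begin{proof}
Every singular word is a prefix of a block, and hence a factor of $T$. At each stage the two current words have disjoint occurrences. So one position of the attractor lies in an occurrence of $P$ and in none of $Q$, and the other lies in an occurrence of $Q$ and in none of $P$. Consecutive stages share a word, so each position serves the same family at all stages. At the last stage the positions capture blocks of $T$ of different kinds, and Lemma~\ref{lem:marked} shows that they are marked.
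\end{proof}

\begin{lemma}\label{lem:own}
Let $\alpha$ be a marked position of $B_i$ with $i<m$, and let $U=\ext S\lambda\mu$ with $S$ in the family of $B_i$. If $\{\alpha\}$ does not capture $U$, then $i=1$, $\lambda>|X|$ and $\alpha<h(S)$.
\end{lemma}
\begin{proof}
Put $h=h(S)$. Blocks of the other kind have length at least $h$. Take the occurrence of $S$ containing $\alpha$ in the nested chain of Lemma~\ref{lem:marked}, and extend it to an occurrence of $U$ in $Z$. It does not pass the right end of $T$, because $B_{i+1}$ exists. Since $U$ is not captured, it passes the left end. Hence $i=1$ and $\lambda>|X|$.

Moreover, this occurrence of $S$ is a prefix of $B_1$. Otherwise some step of the chain would be a suffix step, and would leave at least $h$ letters of $B_1$ on its left. So $\alpha\le|X|+|S|$.

The successor of $S$ is also a prefix of $B_1$, so $S$ occurs at $|X|+1+h$ as well. The corresponding occurrence of $U$ starts at $|X|+1+h-\lambda\in[1,h]$. It ends after $\alpha$ and inside $B_1B_2$. It would contain $\alpha$ if $\alpha\ge h$.
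\end{proof}

\subsection{Three or More Blocks}

\begin{theorem}\label{thm:long}
Let $m\ge3$. A pair $\alpha<\beta$ is an attractor of $T$ if and only if it is admissible, with $\alpha\in B_i$ and $\beta\in B_j$, and the following conditions hold:
\begin{enumerate}
\item[(1)] if $i=1$ and $j<m$, then $\rt(\beta)\le|X|$;
\item[(2)] if $j=m$ and $i>1$, then $\lf(\alpha)\le|Y|$;
\item[(3)] if $j-i\ge3$, then $\alpha\ge p$ or $\beta\le n+1-p$.
\end{enumerate}
\end{theorem}
\begin{proof}
Admissibility is necessary by Lemma~\ref{lem:admissible}. We will use repeatedly that the occurrences in $Z$ of a factor containing a block are the translates of any one of them by multiples of $p$.

Suppose that (1) fails. Consider the last $|X|+1$ letters of $B_2$ followed by $B_3$. The translate of this factor that ends with $B_1$ is not inside $T$. The translates inside $T$ avoid $B_1$, and they meet $B_j$ at most in its last $|X|+1$ letters. So the factor is not captured. Condition (2) is the mirror image of (1). If (3) fails, then $T[\alpha+1..\beta-1]$ contains a block, starts at or before $p$, and ends at or after $n+1-p$. It therefore occurs only once in $T$, and it is not captured.

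Conversely, let the pair be admissible and satisfy (1)--(3). The block $B_2$ ends at $|X|+p$. So $\beta<p$ would imply $i=1$, $j=2$ and $\rt(\beta)>|X|$, contrary to (1). Together with its mirror image, this gives
\begin{equation}\label{eq:central}
\beta\ge p,\qquad\alpha\le n+1-p .
\end{equation}
Suppose that some factor $U$ of $T$ is not captured. By Lemma~\ref{lem:core} there are two cases. In each of them we may assume, up to mirror image, that the singular word involved is in the family of $B_i$.

\emph{Case 1: $U$ contains a block.} Let $I_0,\dots,I_g$ be the occurrences of $U$ in $T$, with $I_f=I_0+fp$. Then $\min I_0\le p$ and $\max I_g\ge n+1-p$. Fix in $I_0$ a block $B_c$ of the same kind as $B_i$, so that $I_f$ contains $B_{c+2f}$. None of these blocks is $B_i$. If $i>c+2g$, then $\alpha>\max I_g$, contrary to~\eqref{eq:central}. Hence $i\le c-2$ and $\alpha<\min I_0\le p$.

By~\eqref{eq:central}, $\beta$ is not to the left of $I_0$. If it is to the right of $I_g$, then $j>c$ and $\beta>n+1-p$, contrary to (3). So $\beta$ lies between some $I_f$ and $I_{f+1}$, and $j=c+2f+1<m$. Now $I_{f+1}$ has at most $\rt(\beta)$ letters before $B_{j+1}$. Thus $I_0$ has at most $\rt(\beta)$ letters before $B_c$, and it starts inside $B_{c-1}$ or at the start of $B_c$. Since $\min I_0\le p$ and $B_3$ starts at $|X|+p+1$, we obtain $c=3$, $i=1$ and $|X|+p+1-\rt(\beta)\le p$. This contradicts (1).

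\emph{Case 2: $U=\ext S\lambda\mu$.} By Lemma~\ref{lem:own}, $i=1$ and $\lambda>|X|$. All positions of $B_1$ are smaller than $p$, and all positions of $B_m$ are larger than $n+1-p$. So $j=m$ would contradict (3). Hence $j<m$, and (1) gives $\rt(\beta)\le|X|<\lambda$. The word $S$ is a prefix of $B_{j+1}$, and $|S|+\mu<|S'|\le|B_{j+1}|$. This occurrence of $S$ extends to an occurrence of $U$ inside $B_jB_{j+1}$ that contains $\beta$, a contradiction.
\end{proof}

\subsection{Two Blocks}

When $m=2$, each block occurs only once in $T$, and the obstructions come from earlier stages. If the two blocks have equal lengths, then $T$ is $\ta\tb$ or $\tb\ta$ and its only attractor is $\{1,2\}$. Otherwise, the following theorem or its mirror image applies.

\begin{theorem}\label{thm:short}
Let $m=2$, let $x=|B_1|>y=|B_2|$, and put $z=x\bmod y$. A pair $\alpha<\beta$ is an attractor of $T$ if and only if it is admissible and one of the following holds:
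\begin{enumerate}
\item[(A)] $\alpha\ge y$, and either $n+1-\beta\ge z$ or $(\lf(\alpha)\bmod y)\le|Y|$;
\item[(B)] $\alpha<y$, $\rt(\beta)\le|X|$ and $n+1-\beta\ge x$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:admissible} we may assume that the pair is admissible. It then captures every factor that contains a block. By Lemma~\ref{lem:core}, the other factors are the words $\ext S\lambda\mu$. We treat the two families in turn.

\emph{The family of $B_1$.} We claim that its factors are all captured if and only if $\alpha\ge y$ or (B) holds. If $\alpha\ge y$, Lemma~\ref{lem:own} applies, since $h(S)\le y$. So let $\alpha<y$, which implies $|X|+1<y$.

As $x>y$, the last step created $B_1$. Its predecessor $S_0$ has length $x-y$ and $h(S_0)=y$. At the stage before the last, $\{\xi,\eta\}=\{1,2\}$, so $S_0$ occurs twice in each period of $Z$: as the prefix and as the suffix of a block. Hence the only possible occurrences of $S_0$ in $T$ are the prefix of $B_1$, the suffix of $B_1$, and a prefix of $Y$.

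Consider $U_0=\ext{S_0}{|X|+1}{\lf(\beta)}$. At the prefix of $B_1$ it does not fit in $T$. At the suffix of $B_1$ it occupies $[y,\beta-1]$, so it is a factor of $T$, but this occurrence avoids $\alpha$ and $\beta$. The third occurrence starts at $p>\alpha$. It contains $\beta$ exactly when $\rt(\beta)\le|X|$, and it fits in $T$ exactly when
\begin{equation}\label{eq:fit}
x-y+\lf(\beta)\le|Y| .
\end{equation}
Since $n+1-\beta=y-\lf(\beta)+|Y|$, inequality~\eqref{eq:fit} says that $n+1-\beta\ge x$. So (B) is necessary.

Assume (B), and let $U=\ext S\lambda\mu$. By Lemma~\ref{lem:own} we may assume $\lambda>|X|\ge\rt(\beta)$. If $|S|+\mu\le|Y|$, the occurrence of $S$ at the start of $Y$ extends to an occurrence of $U$ in $T$ containing $\beta$. This covers every $S\ne S_0$, because then $|S|+\mu<|S_0|\le|Y|$ by~\eqref{eq:fit}. In the remaining case, $S=S_0$ and $\mu>\lf(\beta)$, again by~\eqref{e q:fit}. Then the suffix occurrence of $S_0$ in $B_1$ extends to an occurrence of $U$ in $B_1B_2$ containing $\beta$. The claim is proved.

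\emph{The family of $B_2$.} If $y=1$, no word of this family is replaced, and $z=0$. If $y>1$, then $B_2$ replaced a word $S_1$ of length $y-z$, whose partner $R$ has length $z$. All later steps have partner $B_2$. By the mirror image of Lemma~\ref{lem:own}, all factors of this family are captured when $n+1-\beta\ge z$. This is the case under (B). It remains to assume
\[
\alpha\ge y,\qquad n+1-\beta<z,
\]
and to show that these factors are all captured exactly when $e:=\lf(\alpha)\bmod y$ is at most $|Y|$.

We have $M(B_1)=M(R)+\{0,y,\dots,\lfloor x/y\rfloor y\}$ and $M(R)\subseteq[0,z-1]$. So $e<z$, and $\alpha$ lies in an occurrence of $R$ inside $B_1$ that starts at $\rho=\alpha-e$. By Lemma~\ref{lem:step}(b), this occurrence has an occurrence of $S_1$ in $Z$ immediately on each side.

Since $|Y|+1\le n+1-\beta<z$, the word $U_1=\ext{S_1}0{|Y|+1}$ is defined. At the suffix of $B_2$ it does not fit in $T$. At the prefix of $B_2$ it fits, and it ends at $n-z+1<\beta$. These two occurrences are $z$ apart, so by Lemma~\ref{lem:step}(c) no occurrence of $U_1$ in $T$ contains $\beta$. Suppose that one contains $\alpha$. Its part $S_1$ cannot overlap $R$, so that part ends before $\rho$. This forces $e\le|Y|$.

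Conversely, let $e\le|Y|$ and $U=\ext S\lambda\mu$. By the mirror image of Lemma~\ref{lem:own} we may assume $\mu>|Y|\ge e$. As $S$ is a suffix of $S_1$, it has an occurrence ending at $\rho-1$. This extends to an occurrence of $U$ that contains $\alpha$ and ends inside $R$. It lies in $T$ provided that $\lambda+|S|\le\rho-1$, and
\[
\rho-1\ \ge\ y-e-1\ =\ |S_1|+(z-1-e).
\]
If $S\ne S_1$, then $\lambda+|S|<|S_1|$ and we are done. We are also done if $S=S_1$ and $\lambda\le z-1-e$. Finally, let $S=S_1$ and $\lambda\ge z-e$. Extend the occurrence of $S_1$ at $\rho+z$. The resulting occurrence of $U$ starts in $[\rho,\alpha]$. It ends fewer than $|S_1|+z=y$ letters after the end of $R$, hence inside $B_1B_2$. So it lies in $T$ and contains $\alpha$.
\end{proof}

The two ends of every block are marked. For $m\ge3$, the last positions of $B_1$ and $B_2$ satisfy Theorem~\ref{thm:long}. For $m=2$, the two positions adjacent to the boundary between the blocks satisfy Theorem~\ref{thm:short} or its mirror image. This confirms that the minimum size is two~\cite{Dvo24}, so the two theorems list exactly the smallest attractors.

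\begin{example}
The word $\mathtt{abaababaabaab}$ has smallest period $8$. Its decomposition, with the marked positions underlined, is
\[
\mathtt{abaa}\cdot\underline{\tb}\ta\underline{\tb}\cdot\underline{\ta}\,\underline{\ta}\tb\underline{\ta}\,\underline{\ta}\cdot\tb .
\]
There are eight admissible pairs. In the mirror image of Theorem~\ref{thm:short}, case (A) gives the six pairs with one position in $\{5,7\}$ and the other in $\{8,9,11\}$, and case (B) gives $\{5,12\}$. The last pair, $\{7,12\}$, misses the factor $\mathtt{aaba}$.
\end{example}

\section{Counting Smallest Attractors}\label{sec:count}

In this section we turn the two theorems into formulas, first for all finite Sturmian words and then for prefixes and standard words.

\subsection{Arbitrary Factors}

For a singular word $S$, let $F_S(t)=|M(S)\cap[0,t]|$, which is zero for $t<0$. By symmetry, $F_B(t)$ also counts the marked positions $u$ of a block $B$ with $\rt(u)\le t$. Let $c_1=|M(B_1)|$ and $c_2=|M(B_2)|$, and write $t^+=\max(t,0)$.

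\begin{theorem}\label{thm:count}
For $m\ge3$, put $L=F_{B_2}(|X|)$ and $L'=F_{B_{m-1}}(|Y|)$. The number of smallest attractors of $T$ is
\[
\begin{array}{ll}
c_1(L+L') & \text{if } m=3,\\[2pt]
c_1c_2+c_1L+c_2L' & \text{if } m=4,\\[2pt]
g(g-1)c_1c_2+(g-1)c_1(L+L')+2c_1(L+L'-c_2)^+ & \text{if } m=2g+1\ge5,\\[2pt]
g^2c_1c_2+g(c_1L+c_2L')-(c_2-L)(c_1-L') & \text{if } m=2g+2\ge6.
\end{array}
\]
In the setting of Theorem~\ref{thm:short}, the number is
\begin{equation}\label{eq:two}
(c_1-u)c_2-vw+u\big(F_{B_2}(|X|)-F_{B_2}(x-|Y|-2)\big)^+,
\end{equation}
where $u=F_{B_1}(y-|X|-2)$, $v=F_{B_2}(z-|Y|-2)$ and
\[
w=c_1-(\lfloor x/y\rfloor+1)F_{B_1}(|Y|)-\big(u-F_{B_1}(|Y|)\big)^+ .
\]
Given $|B_1|,|B_2|,m,|X|,|Y|$, these numbers can be computed with $\bigO(\log n)$ arithmetic operations.
\end{theorem}
\begin{proof}
Let $m\ge3$. A position $t$ in a block is smaller than $p$ exactly when $t\in B_1$, or $t\in B_2$ and $\rt(t)>|X|$. The mirror statement describes the positions larger than $n+1-p$. By Theorem~\ref{thm:long}, a pair of block indices $i<j$ of different parity contributes as follows.
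\begin{itemize}
\item The pair $(1,m)$ contributes nothing.
\item A pair $(1,j)$ with $j<m$ contributes $c_1L$, unless $j=m-1\ge4$. In that case $\beta$ must be among both the last $L$ and the first $L'$ marked positions of its block, which gives $c_1(L+L'-c_2)^+$.
\item The pairs $(i,m)$ with $i>1$ are the mirror images of these.
\item A pair with $1<i<j<m$ contributes $c_1c_2$, unless $(i,j)=(2,m-1)$ and $m\ge6$. In that case $(c_2-L)(c_1-L')$ pairs of positions are excluded.
\end{itemize}
Summation gives the four formulas.

Now let $m=2$. There are $u$ marked positions $\alpha<y$ in $B_1$, and $v$ marked positions $\beta$ in $B_2$ with $n+1-\beta<z$. If $v>0$, then $|Y|<z$, and $w$ counts the marked $\alpha\ge y$ with $(\lf(\alpha)\bmod y)>|Y|$. So case (A) contributes $(c_1-u)c_2-vw$. Case (B) requires $x-|Y|-1\le\rt(\beta)\le|X|$, and contributes the last term of~\eqref{eq:two}.

For the running time, group the replacements into maximal runs with the same partner. Euclid's algorithm finds these $\bigO(\log n)$ runs. Suppose that a run of $d$ steps, with partner length $h$, leads from $S$ to $\widehat S$. At the start of a run $|S|\le h$. Hence
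\begin{equation}\label{eq:run}
M(\widehat S)=M(S)+\{0,h,\dots,dh\}
\end{equation}
is a disjoint union of $d+1$ translates. For $0\le t<(d+1)h$ we get $F_{\widehat S}(t)=\lfloor t/h\rfloor\,|M(S)|+F_S(t\bmod h)$, and for larger $t$ the value is $(d+1)|M(S)|$. Each run therefore takes a constant number of operations.
\end{proof}

\subsection{Prefixes and Standard Words}

To apply these results to a prefix, we only have to find its blocks. Prefixes shorter than $q_1$ are unary. Every other length is covered by exactly one $K$ in the next statement.

\begin{corollary}\label{cor:prefix}
Let $T$ be the prefix of length $n$ of the characteristic word with directive sequence $d_1,d_2,\ldots$, and let $K\ge0$ satisfy $q_{K+1}+q_K-1\le n\le q_{K+2}+q_{K+1}-2$. Then $T$ has a decomposition~\eqref{eq:blocks} with
\[
p=q_{K+1},\qquad|X|=q_K-1,\qquad|B_1|=q_{K+1}-q_K,\qquad|B_2|=q_K,
\]
and with marked offsets
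\begin{align*}
M(B_1)&=\Big\{\sum_{0\le k\le K,\ k\equiv K}e_kq_k\ :\ 0\le e_k\le d_{k+1},\ e_K<d_{K+1}\Big\},\\
M(B_2)&=\Big\{\sum_{0\le k<K,\ k\not\equiv K}e_kq_k\ :\ 0\le e_k\le d_{k+1}\Big\}.
\end{align*}
Here congruences are modulo $2$. The smallest attractors of $T$ are given by Theorems~\ref{thm:long} and~\ref{thm:short} with these data.
\end{corollary}
\begin{proof}
Let $Z$ be the rotation word with $Z[1..p]=s_{K+1}$. By the facts recalled in Section~\ref{sec:prelim}, $T=Z[1..n]$ and $q_Kr\equiv\pm1\pmod p$. The congruence shows that $q_K$ is one of the two block lengths.

We also have $Z[t]=Z[t+q_K]$ for $1\le t\le p-2$. By Lemma~\ref{lem:blocks}, a block of length $q_K$ starts at $p$. The block before it starts at $q_K$, and both lie in $T$. This proves the first claim.

These two lengths arise from $(1,1)$ by runs of $d_1,\dots,d_K,d_{K+1}-1$ steps, with partner lengths $q_0,\dots,q_K$, applied to the two families alternately. Equation~\eqref{eq:run} gives the marked offsets.
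\end{proof}

The standard word $s_N$, for $N\ge1$, is the prefix of length $q_N$. So the corollary describes its smallest attractors as well. Their number has a simple form once $N$ is large enough to avoid coincidences among the first few lengths.

\begin{corollary}
For $N\ge6$, the number of smallest attractors of $s_N$ is given by Table~\ref{tab:standard}.
\end{corollary}
\begin{proof}
Apply Corollary~\ref{cor:prefix} with $K=N-2\ge4$. Since $n=d_Np+q_K$ and $|B_1|\ge2$, we have $m=2d_N$ and $|Y|=1$. Moreover,
\[
c_1c_2=d_{K+1}\prod_{k\le K}(d_k+1),\qquad c_2=\prod_{k\le K,\ k\equiv K}(d_k+1).
\]
As $q_0=1$ and $q_1\ge2$, the offset $1$ belongs to $M(B_1)$ exactly when $K$ is even. So $F_{B_1}(1)=\varepsilon$.

If $d_N\ge2$, use Theorem~\ref{thm:count} with $L=c_2$ and $L'=\varepsilon$. The number is $(d_N-1)(d_Nc_1c_2+\varepsilon c_2)$, which is the first row of the table.

Let $d_N=1$. The set $M(B_2)$ consists of $d_K+1$ translates, spaced $q_{K-1}$ apart, of a subset of $[0,q_{K-2}-1]$. Since $q_{K-1}-q_{K-2}\ge q_{K-3}\ge2$,
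\[
\kappa:=F_{B_2}(q_{K-1}-3)=c_2/(d_K+1).
\]
If $d_{K+1}\ge2$, formula~\eqref{eq:two} applies with $y=q_K$ and $z=q_{K-1}$. It has $u=0$, $v=\kappa$ and $w=c_1-d_{K+1}\varepsilon$. If $d_{K+1}=1$, its mirror image applies with $x=q_K$ and $y=q_{K-1}$. It has $u=\kappa$ and $v=0$, and its last factor equals $\varepsilon$. In both cases the number is
\[
c_1c_2-\kappa\,(c_1-d_{K+1}\varepsilon)=\frac{d_K\,c_1c_2+\varepsilon\,d_{K+1}\,c_2}{d_K+1}.
\]
This is the second row. Setting every $d_k=1$ gives the third.
\end{proof}

\section{Conclusions}

We have determined all smallest string attractors of every finite Sturmian word. The answer depends on five integers: the two block lengths, the number of blocks, and the lengths of the two end fragments. The block lengths select the marked positions through their continued fraction, and the other three integers decide which pairs survive.

Banbara et al.~\cite{BBGKMO26} ask the same questions for smallest bidirectional macro schemes and smallest straight-line programs, and for prefixes of the period-doubling and Thue--Morse words. We have not addressed these. Episturmian words over larger alphabets are another natural target: their minimum size is known~\cite{Dvo24}, but our decomposition relies on a rotation of the circle.

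\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{AB98}
P.~Alessandri and V.~Berth\'e.
Three distance theorems and combinatorics on words.
\emph{Enseign. Math.}, 44:103--132, 1998.

\bibitem{BBGKMO26}
M.~Banbara, H.~Bannai, P.~Guo, D.~K\"oppl, T.~Mieno, and Y.~Okamoto.
The smallest string attractors of Fibonacci, period-doubling, and Thue--Morse words.
arXiv:2602.16152, 2026.

\bibitem{BS02}
J.~Berstel and P.~S\'e\'ebold.
Sturmian words.
In M.~Lothaire, \emph{Algebraic Combinatorics on Words}, chapter~2. Cambridge University Press, 2002.

\bibitem{CW03}
W.-T. Cao and Z.-Y. Wen.
Some properties of the factors of Sturmian sequences.
\emph{Theoret. Comput. Sci.}, 304:365--385, 2003.

\bibitem{dLDL06}
A.~de~Luca and A.~De~Luca.
Some characterizations of finite Sturmian words.
\emph{Theoret. Comput. Sci.}, 356:118--125, 2006.

\bibitem{Dvo24}
L.~Dvo\v{r}\'akov\'a.
String attractors of episturmian sequences.
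\emph{Theoret. Comput. Sci.}, 986, 2024.

\bibitem{FMP26}
S.~Faro, F.~P. Marino, and A.~Pavone.
Smallest string attractors and minimal coverage certificates of Thue--Morse words.
arXiv:2610.10950, 2026.

\bibitem{KP18}
D.~Kempa and N.~Prezza.
At the roots of dictionary compression: string attractors.
In \emph{Proc. STOC}, pages 827--840, 2018.

\bibitem{KMNIBT20}
K.~Kutsukake, T.~Matsumoto, Y.~Nakashima, S.~Inenaga, H.~Bannai, and M.~Takeda.
On repetitiveness measures of Thue--Morse words.
In \emph{Proc. SPIRE}, 2020.

\bibitem{MRRRS21}
S.~Mantaci, A.~Restivo, G.~Romana, G.~Rosone, and M.~Sciortino.
A combinatorial view on string attractors.
\emph{Theoret. Comput. Sci.}, 850:236--248, 2021.

\bibitem{Mel99}
G.~Melan\c{c}on.
Lyndon words and singular factors of Sturmian words.
\emph{Theoret. Comput. Sci.}, 218:41--59, 1999.

\bibitem{RRS22}
A.~Restivo, G.~Romana, and M.~Sciortino.
String attractors and infinite words.
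In \emph{Proc. LATIN}, 2022.

\bibitem{SS20}
L.~Schaeffer and J.~Shallit.
String attractors for automatic sequences.
arXiv:2012.06840, 2020.

\bibitem{WW94}
Z.-X. Wen and Z.-Y. Wen.
Some properties of the singular words of the Fibonacci word.
\emph{European J. Combin.}, 15:587--598, 1994.

\end{thebibliography}

\end{document}
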